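\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Short Proof of the Norm Bound for Graph Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-spanner keeps enough edges of a graph that no distance grows by more than a factor of $t$. Chlamt\'a\v{c}, Dinitz, and Robinson proved that the degree vector of the greedy $(2k-1)$-spanner of an $n$-vertex graph has $\ell_p$-norm $O(\max(n,n^{\frac{k+p}{kp}}))$ for every $p\geq 1$. We give an elementary half-page proof: repeatedly delete a vertex of \emph{minimum} degree, and bound the cost of each deletion by counting paths from a vertex of \emph{maximum} degree. The resulting constant is $6$, whereas the original argument loses a factor of $O(k)$. The same deletion step also gives a bound for graphs in which only the cycle of length $2k$ is forbidden.
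\end{abstract}

\section{Introduction}

A spanner is a sparse substitute for a graph, with nearly the same shortest-path metric. To be precise, let $G=(V,E)$ be a graph whose edges may have lengths. A spanning subgraph $H$ is a \emph{$t$-spanner}, or a spanner of \emph{stretch} $t$, if $\dist_H(u,v)\leq t\cdot\dist_G(u,v)$ for every pair $u,v\in V$. The basic result of the area says how few edges suffice.

\begin{theorem}[\cite{ADDJS93}]\label{thm:size}
If $k\geq 1$ is an integer, then the greedy $(2k-1)$-spanner of an $n$-vertex graph has $O(n^{1+1/k})$ edges.
\end{theorem}

An edge count does not say how the edges are distributed among the vertices. Chlamt\'a\v{c}, Dinitz, and Robinson~\cite{CDR19} therefore proposed measuring a spanner by $\|H\|_p$, the $\ell_p$-norm of its degree vector. Their main theorem extends Theorem~\ref{thm:size} from $p=1$ to every $p$. Its proof takes several pages, while Theorem~\ref{thm:size} needs only a paragraph. Is the general case really harder?

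\subsection{Our Results and Techniques}

\subsubsection{Upper Bound}

We give a proof of the main theorem of~\cite{CDR19} that is about as short as the usual proof of Theorem~\ref{thm:size}, and whose constant depends on neither $k$ nor $p$.

\begin{theorem}\label{thm:main}
Let $H$ be the greedy $(2k-1)$-spanner of an $n$-vertex graph, with or without edge lengths, where $k\geq 1$ is an integer. For every $p\geq 1$,
\[
\|H\|_p\leq 6\max\left(n,\ n^{\frac{k+p}{kp}}\right).
\]
\end{theorem}

As in~\cite{CDR19}, we use only that $H$ has girth at least $2k+1$, and we reduce by H\"older's inequality to the critical exponent $q=k/(k-1)$, at which the two terms of the maximum agree. The difficulty is to show that $\|H\|_q=O(n)$. The proof in~\cite{CDR19} covers the vertices by a low class, a medium class, and roughly $k/2$ high classes, defined by comparing degrees with the sizes of distant neighborhoods. The three kinds of class are treated separately, and the high classes require an inductive inequality for sums of ratios of neighborhood sizes. The outcome is $\|H\|_q=O(kn)$.

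Extremal graph theorists have studied the same quantity. A general theorem of F\"uredi and K\"undgen~\cite{FK06} gives the bound, up to a constant, for each fixed $k$ and $p\neq q$. At the critical exponent it gives only $\|H\|_q^q=O(n^q\log n)$, and they conjectured that the logarithm in their theorem is unnecessary. Gao, Liu, Ma, and Pikhurko~\cite{GLMP24} removed it for graphs with no $C_4,C_6,\ldots,C_{2k}$, proving $\|H\|_q^q\leq 765n^q$ for $k\geq 3$ and sufficiently large $n$.

Our proof does not classify the vertices, and it looks at only two degrees at a time: the minimum $\delta$ and the maximum $\Delta$. Deleting a vertex of degree $\delta$ lowers $\|H\|_q^q$ by at most $3\delta\Delta^{q-1}$. Counting paths from a vertex of degree $\Delta$ shows that $\delta\Delta^{q-1}\leq 2n^{q-1}$. After $n$ deletions nothing is left, so $\|H\|_q^q\leq 6n^q$.

Both tools are old. Deleting vertices of small degree is part of the usual proof of Theorem~\ref{thm:size}, and \cite{CDR19} use it to dispose of vertices of degree at most $3$. The path count is the Moore bound, and the version rooted at a vertex of maximum degree is known from the study of cages~\cite{DGMS81}. What we add is the observation that, at the critical exponent, this count bounds exactly the product of $\delta$ and $\Delta$ that a deletion costs.

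\subsubsection{Forbidding a Single Cycle}

Since the girth is used only in the path count, we can weaken the hypothesis by replacing that one step.

\begin{theorem}\label{thm:cycle}
Let $k\geq 3$ be an integer and let $q=k/(k-1)$. If an $n$-vertex graph $H$ has no cycle of length exactly $2k$, then $\|H\|_q^q\leq 48kn^q$.
\end{theorem}

This removes the logarithm from the F\"uredi--K\"undgen bound for $C_{2k}$ at exponent $k/(k-1)$. The case $k=3$ was proved, with a larger constant, in~\cite{GLMP24}; we are not aware of an earlier proof for $k\geq 4$. Theorem~\ref{thm:cycle} relies on a lemma of Pikhurko~\cite{Pik12}, and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and recalls why the greedy spanner has large girth. Section~\ref{sec:warmup} illustrates the idea for stretch $3$. The full proof of Theorem~\ref{thm:main}, which does not depend on the warmup, is in Section~\ref{sec:upper}. Section~\ref{sec:cycle} proves Theorem~\ref{thm:cycle}, and Appendix~\ref{app:tight} recalls the matching examples.

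\section{Definitions and Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected, and edge lengths are nonnegative. For a graph $F$, we write $d_F(v)$ for the degree of $v$ and set $\|F\|_p=(\sum_v d_F(v)^p)^{1/p}$, which is $0$ if $F$ has no vertices. The graph $F-u$ is obtained by deleting the vertex $u$ and its edges. The \emph{girth} of $F$ is the least number of edges in a cycle, and is infinite if $F$ is a forest. Deleting vertices cannot decrease it.

The \emph{greedy $t$-spanner} $H$ of $G$ starts with all the vertices of $G$ and no edges. The edges of $G$ are scanned from shortest to longest, and $\{u,v\}$ is added if $\dist_H(u,v)>t\cdot\dist_G(u,v)$ at that moment.

It is standard that for $t=2k-1$ the result has girth at least $2k+1$~\cite{ADDJS93}. Indeed, an added edge $\{u,v\}$ has length exactly $\dist_G(u,v)$: otherwise every edge of a shortest $u$--$v$ path was scanned earlier and already has stretch at most $t$, so $\{u,v\}$ would be rejected. If adding $\{u,v\}$ closed a cycle with at most $t+1$ edges, the rest of that cycle would be a $u$--$v$ path in $H$ with at most $t$ edges, each of length at most $\dist_G(u,v)$. Again $\{u,v\}$ would be rejected. From now on we ignore edge lengths.

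\section{Warmup: Stretch $3$}\label{sec:warmup}

For $k=2$ the critical exponent is $2$. Take a graph with at most $n$ vertices, girth at least $5$, minimum degree $\delta$, and maximum degree $\Delta$. Deleting a vertex of degree $\delta$ lowers the sum of the squared degrees by $\delta^2$ for the vertex itself, and by at most $2\Delta$ for each of its $\delta$ neighbors. The total is at most $3\delta\Delta$. On the other hand, a vertex of degree $\Delta$ has $\Delta$ vertices at distance $1$ and at least $\Delta(\delta-1)$ at distance $2$, so $\delta\Delta\leq n$. We can thus empty the graph in at most $n$ steps, each costing at most $3n$, and the sum of the squared degrees was at most $3n^2$.

\section{Upper Bound: General Stretch}\label{sec:upper}

\subsection{Two Lemmas on Extreme Degrees}

Let $k\geq 2$ and $q=k/(k-1)$, so that $1<q\leq 2$ and $q-1=1/(k-1)$. In both lemmas, $F$ is a graph with minimum degree $\delta$ and maximum degree $\Delta$. The first lemma bounds the cost of a deletion.

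\begin{lemma}\label{lem:delete}
If $d_F(u)=\delta$, then $\|F\|_q^q-\|F-u\|_q^q\leq 3\delta\Delta^{q-1}$.
\end{lemma}
\begin{proof}
Deleting $u$ removes its own term, which is $\delta^q\leq\delta\Delta^{q-1}$. The only other terms that change belong to the $\delta$ neighbors of $u$. By the mean value theorem, a neighbor of degree $d$ loses $d^q-(d-1)^q\leq qd^{q-1}\leq 2\Delta^{q-1}$.
\end{proof}

The second lemma shows that this cost is small when the girth is large.

\begin{lemma}\label{lem:moore}
If $F$ has at most $n$ vertices and girth at least $2k+1$, then $\delta\Delta^{q-1}\leq 2n^{q-1}$.
\end{lemma}
\begin{proof}
We may assume $\delta\geq 1$. Start at a fixed vertex of degree $\Delta$ and walk for $k$ steps, never returning along the edge just used. There are at least $\Delta(\delta-1)^{k-1}$ such walks. Since $F$ has no cycle with at most $2k$ edges, these walks are paths and no two of them end at the same vertex. Hence $\Delta(\delta-1)^{k-1}\leq n$. Taking $(k-1)$th roots gives $(\delta-1)\Delta^{q-1}\leq n^{q-1}$, and adding $\Delta^{q-1}\leq n^{q-1}$ gives the lemma.
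\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All degrees are less than $n$, so $\|H\|_p\leq n^{1+1/p}$, which settles $k=1$. Let $k\geq 2$. Starting from $H$, repeatedly delete a vertex of minimum degree in the current graph. Every graph along the way has at most $n$ vertices and girth at least $2k+1$. By Lemmas~\ref{lem:delete} and~\ref{lem:moore}, each deletion lowers the sum of the $q$th powers of the degrees by at most $6n^{q-1}$. After $n$ deletions this sum is $0$, so
\[
\|H\|_q^q\leq n\cdot 6n^{q-1}=6n^q,
\]
and in particular $\|H\|_q\leq 6n$.

If $p\geq q$, then $\|H\|_p\leq\|H\|_q\leq 6n$. If $1\leq p<q$, then H\"older's inequality and $1-\frac1q=\frac1k$ give
\[
\|H\|_p\leq n^{\frac1p-\frac1q}\|H\|_q\leq 6n^{\frac1p+\frac1k}=6n^{\frac{k+p}{kp}}.\qedhere
\]
\end{proof}

\section{Forbidding a Single Cycle}\label{sec:cycle}

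When only $C_{2k}$ is forbidden, short paths from a vertex may share an endpoint. Nevertheless, consecutive levels of a breadth-first search have few edges between them.

\begin{lemma}[\cite{Pik12}]\label{lem:levels}
Let $k\geq 3$, let $F$ be a bipartite graph with no $C_{2k}$, and let $N_i$ be the set of vertices at distance exactly $i$ from a fixed vertex. For $0\leq i\leq k-1$, at most $k(|N_i|+|N_{i+1}|)$ edges join $N_i$ to $N_{i+1}$.
\end{lemma}

This is trivial for $i=0$, and otherwise combines two statements of~\cite{Pik12}, both restated in~\cite{BJ17}. Claim~3.1 there, which uses only the absence of $C_{2k}$, says that the graph between $N_i$ and $N_{i+1}$ contains no cycle of length at least $2k$ with a chord. Lemma~2.2 there says that every bipartite graph of minimum degree at least $k$ contains such a cycle. So every nonempty subgraph of the graph between the two levels has a vertex of degree less than $k$, and the edge bound follows.

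\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $B$ be the spanning bipartite subgraph of $H$ given by a maximum cut. Every vertex keeps at least half of its edges, since otherwise moving it would enlarge the cut. Thus $\|H\|_q^q\leq 2^q\|B\|_q^q\leq 4\|B\|_q^q$.

Let $F$ be a subgraph of $B$ with minimum degree $\delta$ and maximum degree $\Delta$. We claim that
\begin{equation}\label{eq:growth}
\Delta\left(\frac{\delta}{4k}\right)^{k-1}\leq n.
\end{equation}
If $\delta<4k$, this follows from $\Delta\leq n$. Otherwise, apply Lemma~\ref{lem:levels} at a vertex of degree $\Delta$ and write $n_i=|N_i|$. As $F$ is bipartite, no edge lies inside a level, so
\[
\delta n_i\leq k(n_{i-1}+n_i)+k(n_i+n_{i+1})\qquad\text{for }1\leq i\leq k-1.
\]
Whenever $n_{i-1}\leq n_i$, this gives $n_{i+1}\geq(\frac{\delta}{k}-3)n_i\geq\frac{\delta}{4k}n_i\geq n_i$. Since $n_0=1\leq\Delta=n_1$, induction yields $n_k\geq\Delta(\frac{\delta}{4k})^{k-1}$, which proves~\eqref{eq:growth}.

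Taking $(k-1)$th roots in~\eqref{eq:growth} gives $\delta\Delta^{q-1}\leq 4kn^{q-1}$. Now empty $B$ by deleting vertices of minimum degree. By Lemma~\ref{lem:delete}, each of the $n$ deletions costs at most $12kn^{q-1}$. Hence $\|B\|_q^q\leq 12kn^q$ and $\|H\|_q^q\leq 48kn^q$.
\end{proof}

\section{Future Work}

We have not tried to optimize the constant. For fixed $k\geq 3$, does girth at least $2k+1$ force $\|H\|_q\leq(1+o(1))n$, matching the star? It would also be interesting to know which other forbidden subgraphs force a tradeoff between $\delta$ and $\Delta$ like~\eqref{eq:growth}, since this may settle further cases of the F\"uredi--K\"undgen conjecture.

\appendix

\section{Tightness of the Upper Bounds}\label{app:tight}

The examples for Theorem~\ref{thm:main} are those of~\cite{CDR19}. An unweighted graph of girth at least $2k+1$ has no $(2k-1)$-spanner other than itself, because removing an edge puts its endpoints at distance at least $2k$. The $n$-vertex star is such a graph, and its $\ell_p$-norm is at least $n-1$. The Erd\H{o}s girth conjecture asserts that there are also such graphs $G$ with $\Omega(n^{1+1/k})$ edges. For these, H\"older's inequality gives $\|G\|_p\geq n^{1/p-1}\|G\|_1=\Omega(n^{\frac{k+p}{kp}})$. So for fixed $k\geq 2$, Theorem~\ref{thm:main} is tight up to a constant factor: unconditionally when $p\geq q$, and under the conjecture when $p<q$.

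For Theorem~\ref{thm:cycle}, the standard example $K_{k-1,n-k+1}$ contains no $C_{2k}$, and the $q$th powers of its degrees sum to at least $(k-1)(n-k+1)^q$. The bound $48kn^q$ is therefore tight up to an absolute constant whenever $n\geq 2k$.

\end{document}
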